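\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\bx}{\boldsymbol\xi}
\newcommand{\ul}{\underline}
\newcommand{\vt}{\vartheta}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\PP}{\mathfrak P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sa}{\mathsf a}
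\newcommand{\bb}{\mathsf b}
\newcommand{\sh}{\mathsf s}
\newcommand{\n}[2]{\|#1\|_{(#2)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Large solutions of the primitive equations]
{Long-time and global existence for the rotating stratified $3D$ primitive
equations without horizontal viscosity and with large Sobolev data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional primitive equations with temperature, with
vertical viscosity and diffusivity $\nu\ge0$ and no horizontal dissipation,
when the rate of rotation $\Omega$ and the buoyancy frequency $N$ are large and
comparable. For all but countably many ratios $\Omega/N$, we prove that the
lifespan tends to infinity with $N$, uniformly on bounded sets of a Sobolev
space. The data need not be analytic, small or well-prepared. The estimates are
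uniform in $\nu$ and include the inviscid equations. The solutions approach a
quasi-geostrophic flow plus inertia-gravity waves. Under an arbitrarily weak
linear damping, they are global. The derivative loss caused by hydrostatic
balance is controlled, uniformly in $N$, by an energy estimate whose weight is
a function of the material derivative.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the $3D$ primitive equations (PEs) of a rotating, stably
stratified fluid without horizontal dissipation,
\begin{equation}\label{PE}
\begin{gathered}
\partial_tV+V\cdot\nabla V+w\partial_zV-\nu\partial_{zz}V+\gamma V
 +\Omega V^\perp+\nabla P=0,\\
\partial_t\theta+V\cdot\nabla\theta+w\partial_z\theta-\nu\partial_{zz}\theta
 +\gamma\theta+Nw=0,\\
\partial_zP=N\theta,\qquad \nabla\cdot V+\partial_zw=0,
\end{gathered}
\end{equation}
posed in $\T^2\times(0,1)$ with
\begin{equation}\label{BC}
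(V,\theta)|_{t=0}=U_0,\qquad (\partial_zV,w,\theta)|_{z=0,1}=0 .
\end{equation}
The velocity is $(V,w)$, the pressure is $P$, the total buoyancy is
$N^2z+N\theta$, and $\nabla$ is the horizontal gradient. The number
$\nu\in[0,1]$ is the vertical viscosity and diffusivity; larger values reduce
to $\nu=1$ by rescaling. The number $\gamma\ge0$ is the rate of Rayleigh
friction and Newtonian cooling, as in \cite{Gill}. Both $\nu=0$ and $\gamma=0$
are allowed. We work in the classical geophysical regime of small and
comparable Rossby and Froude numbers:
\[
\Omega=\omega N,\qquad \omega\neq0\ \text{fixed},\qquad N\to\infty .
\]

With horizontal viscosity and diffusivity the PEs are globally well-posed
\cite{CT,CLT}; see \cite{LT} for fractional dissipation in $2D$. Without them,
nothing compensates for the horizontal derivative contained in $w$. The
homogeneous equations ($N=0$, $\theta=0$) are ill-posed in Sobolev spaces,
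with or without vertical viscosity \cite{Ren}. In the inviscid case, rotation
prevents neither ill-posedness nor blowup \cite{ILT}. Local solutions exist
for analytic data \cite{KTVZ} and, in $2D$, for convex profiles \cite{MW,GMV}.
Under stable stratification, ill-posedness persists near certain flows that
violate the Miles--Howard criterion \cite{BCE}, and the Sobolev theories in
\cite{BD,LWD} rely on a horizontal diffusion.

The closest works are those of Ghoul, Ibrahim, Lin and Titi \cite{GILT} for
$\nu=0$ and of Lin, Liu and Titi \cite{LLT} for $\nu>0$. They show that fast
rotation prolongs the lifespan for the homogeneous PEs, provided that the data
are analytic (horizontally, in \cite{LLT}) and that their baroclinic part is
small. For a general barotropic flow, \cite{LLT} requires a baroclinic part of
size $O(|\Omega|^{-1/2})$ and obtains a lifespan of order
$\log\log\log\log|\Omega|$.

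Much more is known for the non-hydrostatic Boussinesq system, which part of
the literature also calls the primitive equations, and which loses no
derivative. Its quasi-geostrophic limit was justified in \cite{BB} for
well-prepared data and in \cite{EM} for general data. With full or horizontal
viscosity, large data give global solutions when $N$ is large
\cite{Gal,BMN,Scr}. We prove results of this kind for the hydrostatic system
\eqref{PE}. In outline:

\begin{enumerate}[label=R\arabic*]
\item Long-time existence (Theorem \ref{thm-long}). For all but countably many
$\omega$, the lifespan tends to infinity as $N\to\infty$, uniformly for
$\nu\in[0,1]$ and for $U_0$ in any bounded set of a fixed Sobolev space. For
almost every $\omega$ it is at least $c\log\log\log\log N$.
\item Quasi-geostrophic limit (Theorem \ref{thm-long}). On these intervals the
solution is strongly approximated by a quasi-geostrophic flow plus fast waves,
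whose amplitude solves a linear equation.
\item Global existence (Theorem \ref{thm-global}). If $\gamma>0$, however
small, the solution is global for large $N$, and the approximation is uniform
on $[0,\infty)$.
\end{enumerate}

These results differ from \cite{GILT,LLT} as follows.
\begin{itemize}
\item Neither analyticity nor any preparation of the data is assumed. The data
may be arbitrarily large compared with $\nu$ and $\gamma$, and the solutions
live for arbitrarily many turnover times of a nonlinear limit flow.
\item The threshold for $N$ does not depend on $\nu$. In this regime the
prolongation owes nothing to vertical viscosity.
\item Strong stratification is essential to the proof. We claim nothing for
$\Omega\to\infty$ at fixed $N$.
\end{itemize}
We also note three restrictions. The solution is obtained with a fixed loss of
derivatives. The conditions \eqref{BC} are imposed by reflection, so the data
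are compatible with them to high order, also when $\nu=0$. Finally, global
existence for $\gamma=0$ is left open. In that case nothing damps the
barotropic flow, and the known bounds on its derivatives grow doubly
exponentially.

The main difficulty is to control the term $\partial^\alpha w\,\partial_zV$ at
top order, uniformly in $N$, on a background that itself oscillates at
frequency $N$. Short internal waves exchange energy with a shear at an
unbounded rate. What they nearly conserve is their action, the energy divided
by the intrinsic frequency \cite{BG}. Accordingly, we weight the energy by a
function of the material derivative. The weight is of order one up to a
threshold, which is at least $N$, and decays like the inverse of the frequency
above it. It commutes with the Coriolis term. This is a time-dependent version
of Howard's multiplier \cite{How}, and we combine it with Alinhac's good
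unknown \cite{Ali}. The averaging argument follows \cite{Sch}, and the
splitting of the limit system is the hydrostatic analogue of that in
\cite{EM,BMN}.

Section \ref{sec-prelim} fixes the notation. Section \ref{sec-apriori} proves
the uniform estimates and uniqueness, and Section \ref{sec-limit} studies the
limit system. R1 and R2 are proved in Section \ref{sec-long}, and R3 in
Section \ref{sec-global}. The commutator estimates are in the appendix.

\section{Preliminaries}\label{sec-prelim}

We write $\e=1/N\le1$. Constants $C$ may depend on $\omega$, $\gamma$ and the
Sobolev indices, but never on $N$, $\nu$ or a regularization parameter. The
symbols $C_M$, $C_R$, $C_A$ denote quantities of the form $C(1+M)^C$,
$C(1+R)^C$, $C(1+A)^C$.

\subsection{Functional settings}
We extend $V,P$ evenly and $w,\theta$ oddly in $z$, and work on
$\T^3=(\R/\mathbb Z)^2\times(\R/2\mathbb Z)$. Frequencies are denoted by
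$\bx=(\xi,\zeta)\in2\pi\mathbb Z^2\times\pi\mathbb Z$. The operators
$\nabla,\Delta$ are horizontal, $\nabla_3,\Delta_3$ act in all variables, and
$|D|=(-\Delta_3)^{1/2}$. Symbols are smoothed near $\bx=0$ when necessary. We
write $\|\cdot\|$ for the $L^2$ norm, and $\|f\|_{H^j}=\||D|^jf\|$ if $f$ has
mean zero. Let
\[
H=\Big\{U=(V,\theta)\in L^2(\T^3)^3:\ V\text{ even},\ \theta\text{ odd},\
\int_{\T^3}V=0,\ \nabla\cdot\int_0^1V\,dz=0\Big\}.
\]
As in \cite{LLT}, we assume zero mean velocity, a property that the flow
preserves. For $U\in H$ set $w[U]=-\int_0^z\nabla\cdot V$ and
$\uu[U]=(V,w[U])$. Then $\nabla_3\cdot\uu=0$ and
$\|w\|_{H^j}\le\|U\|_{H^{j+1}}$.

We use two classical inequalities (see \cite[Chapter 3]{MB}):
\begin{gather}
\|\partial^\alpha f\,\partial^\beta g\|\le
C\big(\|f\|_{L^\infty}\|g\|_{H^j}+\|g\|_{L^\infty}\|f\|_{H^j}\big),
\qquad|\alpha|+|\beta|=j,\label{moser}\\
\|h(D)f\|_{L^\infty}\le C\big(1+\|f\|_{L^\infty}\big)\log(e+\|f\|_{H^2}),
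\label{log}
\end{gather}
where $h$ is a symbol of order zero.

\subsection{Projections and reformulation of the problem}
Let $\PP$ be the orthogonal projection onto $H$. On fields with the correct
parity, it subtracts from $V$ its mean and a $z$-independent gradient. Define
\[
\cL U=\PP\Big(\omega V^\perp+\nabla\int_0^z\theta,\ w[U]\Big),\qquad
\cB(U,U')=\PP\big(\uu[U]\cdot\nabla_3U'\big).
\]
Then \eqref{PE}--\eqref{BC} becomes
\begin{equation}\label{eq}
\partial_tU+N\cL U+\cB(U,U)-\nu\partial_{zz}U+\gamma U=0,\qquad U(0)=U_0 .
\end{equation}
For real fields and $j\ge2$,
\begin{equation}\label{B}
\begin{gathered}
\|\cB(U,U')\|_{H^j}\le C\|U\|_{H^{j+1}}\|U'\|_{H^{j+1}},\\
\ip{\cB(U,U')}{U''}=-\ip{\cB(U,U'')}{U'}.
\end{gathered}
\end{equation}
The operator $\cL$ is a skew-adjoint Fourier multiplier with symbol
$O(|\bx|)$. It vanishes for $\zeta=0$. For $\zeta\ne0$ its eigenvalues are $0$
and $\pm i\sigma(\bx)$, where
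\[
\sigma(\bx)=\big(\omega^2+|\xi|^2/\zeta^2\big)^{1/2}.
\]
Its kernel consists of the geostrophic fields
$G=(V_G,\theta_G)=(\nabla^\perp\psi,\omega\partial_z\psi)$. Let $\Pi$ be the
orthogonal projection onto the kernel, and let
\[
q[U]=\nabla^\perp\cdot V+\omega\partial_z\theta
\]
be the linear potential vorticity. We have $q[\cL U]=0$,
$\ip UG=-\ip{q[U]}\psi$ and $q[G]=(\Delta+\omega^2\partial_{zz})\psi$.
Therefore $q[U]=q[\Pi U]$ and $\|\Pi U\|_{H^{j+1}}\simeq\|q[U]\|_{H^j}$.

Write $\sigma_i=\sigma(\bx_i)$. For $L\ge1$, let $d(L)$ be the minimum of
$|\omega|$, of all the numbers $|\sigma_1+\sigma_2-\sigma_3|$, and of the
nonzero numbers $|\sigma_1-\sigma_2|$, over $|\bx_i|\le2L$, $\zeta_i\neq0$. We
call $\omega$ \emph{non-resonant} if $d(L)>0$ for every $L$.

\begin{lemma}\label{lem-dio}
For each $L$, $d(L)$ vanishes for only finitely many $\omega$. Hence all but
countably many $\omega$ are non-resonant. For almost every $\omega$ there is
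$c>0$ such that $d(L)\ge cL^{-25}$ for all $L\ge1$.
\end{lemma}

\begin{proof}
With $x=\omega^2$ and $r_i=|\xi_i|^2/\zeta_i^2$,
\[
\prod_{\pm,\pm}(\sigma_1\pm\sigma_2\pm\sigma_3)
=-3x^2-2x\sum_ir_i+\sum_ir_i^2-2\sum_{i<j}r_ir_j .
\]
This quadratic has at most two roots, which proves the first claim. Its
modulus is below $L^{-22}$ on a set of $x$ of measure at most $4L^{-11}$, and
there are $O(L^9)$ triples. Each factor is $O(L)$, so the Borel--Cantelli
lemma gives $|\sigma_1+\sigma_2-\sigma_3|\ge cL^{-25}$ for almost every
$\omega$. The $r_i$ are rationals with denominators $O(L^2)$, so a nonzero
$|\sigma_1-\sigma_2|$ is at least $cL^{-5}$.
\end{proof}

Fix a radial $\chi_0\in C_c^\infty(\R^3;[0,1])$ equal to $1$ on the unit ball,
and put $\chi=\chi_0(\delta D)$ for $0<\delta\le1$. Let $H_\delta\subset H$ be
the finite-dimensional space of fields with spectrum in the support of $\chi$.
We approximate \eqref{eq} by the following ordinary differential equation in
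$H_\delta$:
\begin{equation}\label{app}
\partial_tU^\delta+N\cL U^\delta+\chi\cB(\chi U^\delta,\chi U^\delta)
-\nu\partial_{zz}U^\delta+\gamma U^\delta=0,\qquad U^\delta(0)=\chi U_0 .
\end{equation}
By \eqref{B} the $L^2$ norm does not increase, so $U^\delta$ is global.

\section{Uniform a priori estimates and uniqueness}\label{sec-apriori}

Fix an absolute integer $m$, large enough for the finitely many applications
of the symbolic calculus in the appendix. A function $c$ of time and space has
\emph{size $M$} if $|(\e\partial_t)^j\partial^\alpha c|\le M$ for
$j,|\alpha|\le m$. An operator has size $M$ if its entries are sums of at most
$C$ terms $c\,h(D)$, where $c$ has size $M$ and $h$ lies in a fixed bounded
set of symbols of order zero.

Let $\ul U$ be a real $H$-valued function on $[0,\cT]$ and let
$\ul\uu=\uu[\ul U]$. Suppose that $\ul U$, $\ul\uu$ and two operators
$\sT_1,\sT_2$ have size $M$. For $\lambda>0$ we consider the linear equation
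\begin{equation}\label{lin}
\begin{split}
\partial_tU+N\cL U-\nu\partial_{zz}U+\lambda U
&+\PP\chi\big(\ul\uu\cdot\nabla_3\chi U+(\partial_z\ul U)\,\chi w\big)\\
&=\PP\chi\big(\sT_1U+\sT_2|D|^{-1}w+F\big),\qquad w=w[U].
\end{split}
\end{equation}
The next estimate is the core of the paper. It loses one derivative, but it is
uniform in $N$ and insensitive to the terms $\sT_1,\sT_2$.

\begin{proposition}\label{prop-lin}
There is $\Gamma=C_M$ such that, if
\begin{equation}\label{hyp}
\lambda\ge\Gamma M\qquad\text{and}\qquad N\ge\Gamma(\lambda+\lambda^{-1}),
\end{equation}
then every $H_\delta$-valued solution of \eqref{lin} satisfies
\[
\|U\|_{L^2(0,\cT;H^{-1})}\le C_M\big(\lambda^{-1}\|F\|_{L^2(0,\cT;L^2)}
+\lambda^{-1/2}\|U(0)\|_{H^1}\big).
\]
The constants do not depend on $N,\nu,\delta,\lambda,\cT$.
\end{proposition}

In its proof and in the appendix, $\lesssim$ means $\le C_M$, and $\Gamma$ is
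chosen last. We extend every coefficient beyond $t=\cT$ by its Taylor
polynomial of degree $m$ in $t$, multiplied by a fixed cutoff in $(t-\cT)/\e$.
We do the same for $t<0$. This preserves parity and incompressibility and
multiplies sizes by at most $C$. So we may assume that the coefficients are
defined for $t\in\R$ and have compact support.

\subsection{The estimate for one dyadic block}
For $k=1,2,4,\dots$, let $P_k$ be a radial Littlewood--Paley partition with
symbols supported in $k/2\le|\bx|\le2k$. Let $\widetilde P_k$ be a smooth real
radial cutoff, equal to $1$ for $k/32\le|\bx|\le32k$ and supported in
$k/64\le|\bx|\le64k$. Let $E_k$ be the space of functions with spectrum in the
last annulus. With $\chi_k=\chi\widetilde P_k$, define
\begin{gather*}
\sA=\chi_k\,\ul\uu\cdot\nabla_3\,\chi_k,\qquad
\sh=\chi_k(\partial_z\ul V)\chi_k,\qquad
\bb=1+\e\chi_k(\partial_z\ul\theta)\chi_k,\\
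Y=\e(\partial_t+\sA),\qquad
\cD=\partial_t+\sA-\nu\partial_{zz}+\lambda .
\end{gather*}
On $L^2(\R;E_k)$ the operator $Y$ is skew-adjoint and $\bb$ is self-adjoint.
Both commute with the reflection $z\mapsto-z$. We write
$\sA_z=[\partial_z,\sA]$ and $\sA_{zz}=[\partial_z,\sA_z]$. Until the end of
Section \ref{ss-sum}, norms and inner products are taken in space and time.

Let $K=C_M\ge1$ be a constant, fixed in Step 3 below. No implicit constant
before that choice depends on $K$. Put
\[
n=\min\{k,(Kk/\nu)^{1/3}\},\qquad \Lambda=k/n,
\]
with $n=k$ if $\nu=0$. Taking $\Gamma\ge K$, we have
\begin{equation}\label{par}
1\le n\le k,\qquad \nu n^2\le K\Lambda,\qquad \e K\le1,\qquad\e\lambda\le1 .
\end{equation}
For a function $\mu$ on $\R$, let $\mu[Y]$ denote $\mu(Y/(i\Lambda))$. We set
\[
\sB=(1-Y^2/\Lambda^2)^{1/2},\qquad \n f\rho=\|\sB^\rho f\|,\qquad
a(y)=\frac{\tanh y}{y},
\]
and
\[
\sa=a[Y],\qquad \sS=Y\sa=i\Lambda\tanh[Y],\qquad
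Q=(1-n^{-2}\partial_{zz})^{-1}.
\]
Thus $\sS$ is skew-adjoint, $\ip f{\sa f}\simeq\n f{-1/2}^2$ and
$\n{\sa f}{1/2}\simeq\n f{-1/2}$.

We use the boundedness statements of Lemma \ref{lem-calc}(i) without further
mention. Together with $1-Q=-n^{-2}Q\partial_{zz}$ and \eqref{par}, they give
\begin{equation}\label{Q}
\n{(1-Q)f}\rho\lesssim n^{-j}\n{\partial_z^jf}\rho\quad(j=1,2),\qquad
\n{\e Q\cD f}{\rho-1}\lesssim\Lambda\n f\rho .
\end{equation}
We also record the identity
\begin{equation}\label{YQ}
[Y,Q]=-\e n^{-2}Q(2\sA_z\partial_z+\sA_{zz})Q .
\end{equation}

\begin{lemma}\label{lem-block}
Assume \eqref{hyp}. Let $U\in H^1(\R;H\cap E_k^3)$ and $p\in L^2(\R;E_k)$
satisfy
\begin{equation}\label{block}
\cD V+\sh w+N(\omega V^\perp+\nabla p)=F_V,\qquad
\cD\theta+N\bb w=F_\theta,\qquad p_z=\theta,
\end{equation}
with $w=w[U]$. Then
\[
\n U{-1/2}+k^{-1}\n w{-1/2}\lesssim\lambda^{-1}\n{(F_V,F_\theta)}{-1/2}.
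\]
\end{lemma}

\begin{proof}
\emph{Step 1: good unknowns.} For large $\Gamma$, the operator $\bb=1+O(\e)$
is invertible in each norm that we use. Put
\[
\vt=\bb^{-1}\theta,\qquad v=V-\e\sh\vt .
\]
Then
\begin{align}
\cD v+N(\omega v^\perp+\nabla p)&=f,\qquad p_z=\bb\vt,\label{g1}\\
\cD\vt+Nw&=g,\label{g2}\\
\cD\vt_z-N\nabla\cdot v&=\partial_zg',\label{g3}
\end{align}
where
\begin{gather*}
g=\bb^{-1}(F_\theta-[\cD,\bb]\vt),\qquad
g'=g-\chi_k(\partial_z\ul w)\chi_k\vt,\\
f=F_V-\e\sh g-\e[\cD,\sh]\vt-\omega(\sh\vt)^\perp .
\end{gather*}
To obtain \eqref{g3}, differentiate \eqref{g2} in $z$ and use
\[
Nw_z=-N\nabla\cdot v-\nabla\cdot(\sh\vt),\qquad
\sA_z\vt=\nabla\cdot(\sh\vt)+\partial_z\big(\chi_k(\partial_z\ul w)\chi_k\vt\big).
\]
The second identity holds because $\partial_z\ul\uu$ is divergence free. Define
\begin{gather*}
\cE=\n{(v,\vt)}{-1/2},\qquad \cH=\n{(v_z,\vt_z)}{-1/2},\\
\cF=\n{(F_V,F_\theta)}{-1/2}+M\cE+\e\nu\cH,\\
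\cE_1=\cE+\e\cF,\qquad \cH_1=\cH+(1+n/\Lambda)\cE_1 .
\end{gather*}
For $\mathsf c=\chi_kc\chi_k$ we have
$\e[\cD,\mathsf c]=[Y,\mathsf c]-\e\nu\chi_k(2c_z\partial_z+c_{zz})\chi_k$.
From this and \eqref{par},
\begin{equation}\label{basic}
\begin{gathered}
\n{(f,g,g')}{-1/2}\lesssim\cF,\qquad \n U{-1/2}\lesssim\cE,\qquad
\n{p_{zz}}{-1/2}\lesssim\cH_1,\\
\nu\cH_1^2\lesssim\nu\cH^2+K\cE_1^2 .
\end{gathered}
\end{equation}

\emph{Step 2: bounds read from the equations.} We claim that
\begin{gather}
n\n p{-3/2}\lesssim\cE_1,\label{p1}\\
n^2\n p{-5/2}+n\n{p_z}{-3/2}+\frac n\Lambda\n{YQv}{-5/2}\lesssim\cH_1 .
\label{p2}
\end{gather}
Recall that $k=n\Lambda$. By \eqref{g1} and \eqref{Q},
\[
k\n{Qp}{-3/2}\lesssim\n{Q\nabla p}{-3/2}+\n{p_z}{-3/2}\lesssim\Lambda\cE_1 .
\]
Also $n\n{(1-Q)p}{-3/2}\lesssim\n{p_z}{-3/2}\lesssim\cE$. This proves
\eqref{p1}.

By \eqref{g3} and \eqref{Q},
\[
\n{Q\nabla\cdot v}{-3/2}\lesssim\Lambda\cH+\e n\cF,\qquad
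\n{(1-Q)\nabla\cdot v}{-3/2}\lesssim\Lambda\cH .
\]
Thus $\n{\nabla\cdot v}{-3/2}\lesssim\Lambda\cH_1$. The divergence of
\eqref{g1} reads
\[
\Delta p=-\e\cD\nabla\cdot v-\e[\nabla,\sA]\cdot v-\omega\nabla\cdot v^\perp
+\e\nabla\cdot f .
\]
Hence
\[
k^2\n{Qp}{-5/2}\lesssim\n{Q\Delta p}{-5/2}+\n{p_{zz}}{-5/2}
\lesssim\Lambda^2\cH_1+k\cE_1\lesssim\Lambda^2\cH_1 .
\]
With \eqref{Q} for $j=2$, this bounds the first term of \eqref{p2}. Next,
Lemma \ref{lem-calc}(ii) gives
\begin{align*}
\n{p_z}{-3/2}^2&=-\ip p{\sB^{-3}p_{zz}+[\partial_z,\sB^{-3}]p_z}\\
&\lesssim\n p{-5/2}\big(\n{p_{zz}}{-1/2}+n\n{p_z}{-3/2}\big).
\end{align*}
Multiplying by $n^2$ bounds the second term. Finally, by \eqref{g1},
\[
YQv=[Y,Q]v+Q\big(-\omega v^\perp-\nabla p+\e\nu v_{zz}-\e\lambda v+\e f\big).
\]
Using \eqref{YQ} and \eqref{par}, we find
\[
\n{YQv}{-5/2}\lesssim\frac{\Lambda}{n}(\cH+\cE)+\cE_1+k\n p{-5/2}+\e\nu n\cH
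\lesssim\frac\Lambda n\cH_1 .
\]
This proves \eqref{p2}.

\emph{Step 3: the weighted energy identity.} Pair the first equation of
\eqref{g1} with $\sa v$, pair \eqref{g3} with $-\sa p$, add, and take real
parts. We have $\re\ip{Yv}{\sa v}=\re\ip{v^\perp}{\sa v}=0$ and
\[
-\re\ip{Y\vt_z}{\sa p}=\re\ip{\vt_z}{\sS p}
=-\tfrac12\ip\vt{[\sS,\bb]\vt}-\re\ip\vt{[\partial_z,\sS]p}.
\]
Therefore
\begin{equation}\label{id}
\begin{split}
&\lambda\re\big(\ip v{\sa v}+\ip\vt{\partial_z\sa p}\big)
+\nu\re\big(\ip{v_z}{\partial_z\sa v}+\ip{\vt_z}{\partial_{zz}\sa p}\big)\\
&\qquad=\re\big(\ip f{\sa v}+\ip{g'}{\partial_z\sa p}+I_1+I_2+I_3\big),
\end{split}
\end{equation}
where
\[
I_1=N\ip v{[\nabla,\sa]p},\qquad I_2=\tfrac N2\ip\vt{[\sS,\bb]\vt},\qquad
I_3=N\ip\vt{[\partial_z,\sS]p}.
\]
Write $\partial_z\sa p=\sa\vt+e_1$, $\partial_z\sa v=\sa v_z+e_2$ and
$\partial_{zz}\sa p=\sa\vt_z+e_3$, with
\begin{align*}
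e_1&=\sa(\bb-1)\vt+[\partial_z,\sa]p,\\
e_2&=[\partial_z,\sa](1-Q)v+[\partial_z,\sa]Qv,\\
e_3&=\sa\partial_z(\bb-1)\vt+2[\partial_z,\sa]p_z
+[\partial_z,[\partial_z,\sa]]p .
\end{align*}
Apply Lemma \ref{lem-calc}(iii) to the last term of $e_2$, (iv) to the last
term of $e_3$, and (ii) to the other commutators. By \eqref{Q}, \eqref{p1} and
\eqref{p2},
\[
\n{e_1}{1/2}\lesssim\e\cE_1,\qquad\n{e_2}{1/2}+\n{e_3}{1/2}\lesssim\e\cH_1 .
\]
The derivative of $\tanh$ decays rapidly. So Lemma \ref{lem-calc}(ii) and
\eqref{p1} give
\[
|I_1|+|I_2|\lesssim M\cE_1^2,\qquad|I_3|\lesssim Mk\n\vt{-3/2}\n p{-5/2}.
\]
If $n=k$, then $|I_3|\lesssim M\cE_1^2$ by \eqref{p1}. If $n<k$, then
$k/n^3=\nu/K$, and \eqref{p2} and \eqref{basic} give
\[
|I_3|\lesssim MK^{-1}\nu\cH_1^2\lesssim K^{-1}\nu\cH^2+M\cE_1^2 .
\]
In both cases \eqref{id} yields
\[
\lambda\cE^2+\nu\cH^2\lesssim(M+\e\lambda+\e K)\cE_1^2+(K^{-1}+\e)\nu\cH^2
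+\cF\cE_1 .
\]
Choose first $K$ and then $\Gamma$ large. By \eqref{hyp},
$M+\e\lambda+\e K\le(2+K)\lambda/\Gamma$ and $\cE_1\le\cE+\cF/\lambda$. Hence
$\lambda\cE^2+\nu\cH^2\lesssim\cF^2/\lambda$. It follows that
$M\cE+\e\nu\cH\lesssim\cF/\Gamma$. For large $\Gamma$ this gives
$\cF\le2\n{(F_V,F_\theta)}{-1/2}$, and so
\[
\n U{-1/2}\lesssim\cE_1\lesssim\lambda^{-1}\n{(F_V,F_\theta)}{-1/2}.
\]

\emph{Step 4: the vertical velocity.} We have $\n{w_z}{-1/2}\lesssim k\cE$.
With \eqref{g2} and \eqref{Q}, this gives $\n w{-3/2}\lesssim\Lambda\cE_1$.
The function $\sB^{-1/2}w$ is odd in $z$. By the Poincar\'e inequality and
Lemma \ref{lem-calc}(ii),
\[
\n w{-1/2}\le\|\partial_z\sB^{-1/2}w\|\lesssim\n{w_z}{-1/2}+n\n w{-3/2}
\lesssim k\cE_1 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop-lin}}\label{ss-sum}
The function $e^{-t(N\cL-\nu\partial_{zz}+\lambda)}U(0)$ has norm at most
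$\lambda^{-1/2}\|U(0)\|_{H^1}$ in $L^2(0,\cT;H^1)$. Subtracting it from $U$
changes $F$ by $O(M\lambda^{-1/2}\|U(0)\|_{H^1})$ in $L^2$. Since
$M\le\lambda$, we may assume that $U(0)=0$.

Extend $F$ by zero. Extend $U$ by zero for $t<0$, and as the solution of
\eqref{lin} for $t>\cT$. The coefficients have compact support and
$\lambda>0$, so $U\in H^1(\R;H_\delta)$. We now display the dependence on $k$
of $Y$ and of the norms, and put
\[
\|f\|_*^2=\sum_k\n{P_kf}{k,-1/2}^2 .
\]
For a suitable pressure, $P_kU$ solves \eqref{block}. The force is the part of
\[
P_k\chi\big(\sT_1U+\sT_2|D|^{-1}w+F\big)
-\chi_k[P_k,\ul\uu]\cdot\nabla_3\chi U-\chi_k[P_k,\partial_z\ul U]\chi w
\]
with the correct parity. Taking this part does not increase the norms, because
$Y_k$ commutes with the reflection. Lemmas \ref{lem-block} and \ref{lem-sum}
give
\[
\lambda\big(\|U\|_*+\||D|^{-1}w\|_*\big)
\lesssim\|F\|+M\big(\|U\|_*+\||D|^{-1}w\|_*\big).
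\]
For large $\Gamma$ we conclude that $\|U\|_*\lesssim\lambda^{-1}\|F\|$.

It remains to remove the weight. Let $K'\ge1$. Splitting the spectrum of $Y_k$
at modulus $K'k^2$ and using $\Lambda\ge1$, we get
\[
\|P_kU\|\le2(K')^{1/2}k\n{P_kU}{k,-1/2}+(K'k^2)^{-1}\|Y_kP_kU\| .
\]
Equation \eqref{lin} gives
$\|\e\partial_tU\|_{L^2H^{-3}}\lesssim\|U\|_{L^2H^{-1}}+\e\|F\|$. Dividing by
$k$ and summing the squares, we obtain
\[
\|U\|_{L^2H^{-1}}\lesssim(K')^{1/2}\|U\|_*
+(K')^{-1}\big(\|U\|_{L^2H^{-1}}+\e\|F\|\big).
\]
Take $K'=C_M$ large and recall that $\e\le1/\lambda$. \qed

\subsection{The nonlinear estimate}
Fix $r=3m+5$. Suppose that $U$ solves \eqref{eq} or \eqref{app} and that
$\|U\|_{H^r}\le R$. Differentiating the equation in time and using \eqref{B},
we get $\|(\e\partial_t)^jU\|_{H^{r-2j}}\le C_RR$ for $j\le m$. Thus
\begin{equation}\label{size}
U,\ \uu[U]\text{ and their spatial derivatives of order at most two have size }
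C_RR .
\end{equation}
The same holds after applying $\chi$ or $\chi^2$.

\begin{proposition}\label{prop-tame}
Let $s\ge r$ be odd, and suppose that $\|U^\delta\|_{H^r}\le R$ on
$[t_0,t_1]$. If $\lambda\ge C_RR$ and $N\ge C_R(\lambda+\lambda^{-1})$, then
\[
\|U^\delta(t)\|_{H^{s+1}}\le
C_R\,e^{(\lambda-\gamma)(t-t_0)}\|U^\delta(t_0)\|_{H^{s+4}},
\qquad t\in[t_0,t_1].
\]
\end{proposition}

\begin{proof}
Take $t_0=0$ and let $\ell=s+3$, which is even. Put
\[
\ul U=\chi U^\delta,\qquad \check U=e^{(\gamma-\lambda)t}U^\delta,\qquad
U=\Delta_3^{\ell/2}\check U\in H_\delta .
\]
Apply $e^{(\gamma-\lambda)t}\Delta_3^{\ell/2}$ to \eqref{app}. The Leibniz
rule produces terms
$\partial^\beta\ul\uu\cdot\nabla_3\partial^{\alpha-\beta}\ul U$ with
$|\alpha|=\ell$, which we sort as follows.
\begin{itemize}
\item The terms with $\beta=0$, and the terms
$\partial^\alpha\ul w\,\partial_z\ul U$, form the left side of \eqref{lin}.
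\item The terms with $|\beta|=1$, and the terms
$\partial^\alpha\ul V\cdot\nabla\ul U$, form $\sT_1U$. Here we use that
$\chi\partial^\alpha\Delta_3^{-\ell/2}$ has order zero.
\item The terms $\partial^\beta\ul w\,\partial_z\partial^{\alpha-\beta}\ul U$
with $|\beta|=\ell-1$ form $\sT_2|D|^{-1}w[U]$ in the same way.
\item The remaining terms form $F$. Those with $|\beta|=\ell-1$ involve
$\partial^\beta\ul V$ but not $\partial^\beta\ul w$. The others are products
of derivatives of $\nabla_3^2\ul\uu$ and $\nabla_3^3\ul U$ of total order
$\ell-4$. By \eqref{moser}, $\|F\|\le CR\|\check U\|_{H^{\ell-1}}$.
\end{itemize}
By \eqref{size}, Proposition \ref{prop-lin} applies with $M=C_RR$. It gives
\[
\|\check U\|_{L^2H^{s+2}}\le C_R\big(\lambda^{-1}R\|\check U\|_{L^2H^{s+2}}
+\lambda^{-1/2}\|U^\delta(0)\|_{H^{s+4}}\big),
\]
and the first term on the right is absorbed. Finally, the usual energy
estimate and \eqref{moser} give
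$\frac d{dt}\|\check U\|_{H^{s+1}}^2\le CR\|\check U\|_{H^{s+2}}^2$.
Integrate this and use $R\le\lambda$.
\end{proof}

\subsection{Uniqueness}
\begin{proposition}\label{prop-uniq}
Let $R\ge1$, and suppose that $\|U^\delta\|_{H^r}\le R$ on $[0,\cT]$ for all
small $\delta$. If $N\ge C_R$, then \eqref{eq} has at most one solution in
$C([0,\cT];H\cap H^r)$.
\end{proposition}

\begin{proof}
Let $U'$ be a solution. Since $\|U_0\|_{H^r}\le R$, there is a maximal
interval $[0,\cT']\subset[0,\cT]$, with $\cT'>0$, on which
$\|U'\|_{H^r}\le2R$. Put
\[
U=e^{(\gamma-\lambda)t}(\chi U'-U^\delta),\qquad
\ul U=\tfrac12(\chi^2U'+\chi U^\delta).
\]
By bilinearity, $U$ solves \eqref{lin} with $U(0)=0$,
$\sT_1U=-(\chi V)\cdot\nabla\ul U$, $\sT_2=0$ and
\[
F=e^{(\gamma-\lambda)t}\big(\cB(\chi^2U',\chi^2U')-\cB(U',U')\big).
\]
As $\delta\to0$, $F\to0$ in $L^2$. By \eqref{size} and Proposition
\ref{prop-lin} with $\lambda=C_R$, we get $U^\delta\to U'$ in
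$L^2(0,\cT';H^{-1})$. In particular $\|U'\|_{H^r}\le R$ on $[0,\cT']$, so
$\cT'=\cT$. Every solution is therefore the limit of the same family.
\end{proof}

\section{The limit resonant system}\label{sec-limit}

For trigonometric polynomials $U,U'\in H$ there is a finite expansion
\begin{equation}\label{exp}
e^{\tau\cL}\cB(e^{-\tau\cL}U,e^{-\tau\cL}U')
=\sum_\phi e^{i\phi\tau}\cB_\phi(U,U').
\end{equation}
Each phase $\phi$ is a sum of three numbers of the form $0$ or
$\pm\sigma(\bx)$. The coefficient $\cB_\phi$ is the mean in $\tau$ of
$e^{-i\phi\tau}$ times the left side. Hence it obeys the bound in \eqref{B}
and extends by continuity. The form $\cB_0$ also satisfies the identity in
\eqref{B}. Like $\cB$, it is a bilinear Fourier multiplier whose symbol is at
most $C|\bx||\bx'|$ at input frequencies $\bx,\bx'$.

For $U=G+W$ with $G=\Pi U$, define
\[
\cC(G)W=\cB_0(G,W)+\cB_0(W,G),\qquad\cB_*(U)=\Pi\cB(G,G)+\cC(G)W .
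\]

\begin{lemma}\label{lem-struct}
Let $U=G+W$ be real.
\begin{enumerate}[label=(\roman*)]
\item $q[\cB(G,G)]=V_G\cdot\nabla q[G]$ and $\Pi\cB_0(W,W)=0$.
\item $\Pi\cC(G)W=0$ and $\ip{\cC(G)W}W=0$. Moreover, for $j\ge3$,
\[
\|\cC(G)W\|\le C\|G\|_{H^1}\|W\|_{H^3},\qquad
\|[|D|^j,\cC(G)]W\|\le C\|G\|_{H^{j+1}}\|W\|_{H^j}.
\]
\item Suppose that $U$ has spectrum in $|\bx|\le L$ and that $d(L)>0$. Then
$\cB_0(U,U)=\cB_*(U)$. For $U'=U$, the expansion \eqref{exp} has at most
$CL^6$ nonzero phases, and each has modulus at least $d(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A direct computation gives
\begin{equation}\label{pv}
\begin{split}
q[\cB(U,U)]-\uu\cdot\nabla_3q[U]
={}&-w_z\nabla^\perp\cdot V+V_z\cdot\nabla^\perp w\\
&+\omega(V_z\cdot\nabla\theta+w_z\theta_z).
\end{split}
\end{equation}
Along the flow $e^{-\tau\cL}U$, the function $q$ is constant and
\[
\partial_\tau\nabla^\perp\cdot V=\omega w_z,\qquad
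\partial_\tau V_z=-\omega V_z^\perp-\nabla\theta,\qquad
\partial_\tau\theta=-w .
\]
Along this flow, the right side of \eqref{pv} is therefore the
$\tau$-derivative of
$\theta_z\nabla^\perp\cdot V+V_z^\perp\cdot\nabla\theta$, which is the
quadratic part of Ertel's potential vorticity. So its mean in $\tau$ vanishes.
The mean of $\uu[e^{-\tau\cL}U]$ is $(V_G,0)$. Hence
$q[\cB_0(U,U)]=V_G\cdot\nabla q[G]$. Since $\cB_0(G,G)=\Pi\cB(G,G)$, the cases
$U=G$ and $U=W$ give (i).

(ii) An interaction of two geostrophic modes and one wave has phase
$\pm\sigma\neq0$, so $\Pi\cC(G)W=0$. By \eqref{B} and (i),
\[
\ip{\cB_0(G,W)}W=0,\qquad\ip{\cB_0(W,G)}W=-\ip{\cB_0(W,W)}G=0 .
\]
The estimates follow from the bound on the symbol, Young's convolution
inequality, and
$\big||\bx+\bx'|^j-|\bx'|^j\big|\le C|\bx|(|\bx|^{j-1}+|\bx'|^{j-1})$.

(iii) There are $O(L^6)$ pairs of input frequencies, and the output
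frequencies are at most $2L$. By the definition of $d(L)$, nonzero phases have
modulus at least $d(L)$, and no interaction of three waves has phase zero.
Thus $(1-\Pi)\cB_0(W,W)=0$, and (i) completes the proof.
\end{proof}

The limit system is
$\partial_t\cU^\infty+\cB_*(\cU^\infty)-\nu\partial_{zz}\cU^\infty
+\gamma\cU^\infty=0$ with $\cU^\infty(0)=U_0$. In terms of $\cU^\infty=G+W$ and
$q=q[G]$, it reads
\begin{gather}
\partial_tq+\nabla^\perp\psi\cdot\nabla q-\nu\partial_{zz}q+\gamma q=0,\qquad
q=(\Delta+\omega^2\partial_{zz})\psi,\label{QG}\\
\partial_tW+\cC(G)W-\nu\partial_{zz}W+\gamma W=0 .\label{wave}
\end{gather}
Equation \eqref{QG} is the quasi-geostrophic equation, and \eqref{wave} is
linear once $G$ is known.

\begin{proposition}\label{prop-limit}
Let $s\ge r$, $\omega\ne0$ and $U_0\in H$ with $\|U_0\|_{H^{s+2}}\le A$. Then
\eqref{QG}--\eqref{wave} has a unique global solution
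$\cU^\infty\in C([0,\infty);H^s)$, and
\[
\|\cU^\infty(t)\|_{H^{s+1}}\le
e^{-\gamma t}\exp\exp\exp\big(C_A(1+t_\gamma)\big),\qquad
t_\gamma=\int_0^te^{-\gamma t'}dt' .
\]
\end{proposition}

\begin{proof}
Let $\tilde q=e^{\gamma t}q$. The maximum principle gives
$\|\tilde q\|_{L^\infty}\le CA$. The field $\nabla_3V_G$ is obtained from $q$
by a multiplier of order zero. So \eqref{moser} and \eqref{log} give
\[
\frac d{dt}\|\tilde q\|_{H^{s+1}}\le
C_Ae^{-\gamma t}\|\tilde q\|_{H^{s+1}}\log(e+\|\tilde q\|_{H^{s+1}}).
\]
As for the $2D$ Euler equations (see \cite{MB,BB}), \eqref{QG} therefore has a
unique global solution, with
$\|G\|_{H^{s+2}}\le e^{-\gamma t}\exp\exp(C_A(1+t_\gamma))$. By Lemma
\ref{lem-struct}(ii),
\[
\frac d{dt}\|W\|_{H^{s+1}}\le(C\|G\|_{H^{s+2}}-\gamma)\|W\|_{H^{s+1}} .
\]
The same inequality holds for the Galerkin truncations of \eqref{wave}, which
gives existence and the stated bound. Uniqueness of $W$ follows from the
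skew-symmetry of $\cC(G)$.
\end{proof}

\section{Effect of fast rotation and strong stratification}\label{sec-long}

From now on, $s\ge r+4$ is an odd integer.

\begin{theorem}\label{thm-long}
Let $\omega$ be non-resonant, let $\gamma\ge0$, and let $A,\cT,\eta>0$. There
is $N_0$ with the following property. Suppose that
\[
N\ge N_0,\qquad\Omega=\omega N,\qquad\nu\in[0,1],\qquad U_0\in H,\qquad
\|U_0\|_{H^{s+4}}\le A .
\]
Then \eqref{PE}--\eqref{BC} has a unique solution
$U\in C([0,\cT];H\cap H^s)$. It depends continuously on $U_0$ in this ball,
and
\begin{equation}\label{conv}
\sup_{0\le t\le\cT}\big\|U(t)-G(t)-e^{-tN\cL}W(t)\big\|_{H^s}\le\eta ,
\end{equation}
where $(G,W)$ solves \eqref{QG}--\eqref{wave}. For almost every $\omega$ there
is $c=c(A,s,\omega,\gamma)>0$ such that, for all large $N$, one may take
\[
\cT=c\log\log\log\log N\qquad\text{and}\qquad\eta=N^{-c}.
\]
\end{theorem}

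\subsection{Comparison with the limit system}
Put $\cU=e^{tN\cL}U^\delta$. It has the same Sobolev norms as $U^\delta$.

\begin{lemma}\label{lem-avg}
Let $R\ge1$, and suppose that $\|\cU\|_{H^s}$ and $\|\cU^\infty\|_{H^s}$ are
at most $R$ on $[0,\cT]$. Suppose also that $d(L)>0$, $\delta\le1/(2L)$ and
\[
\kappa:=\frac1L+\frac{L^6}{Nd(L)}\le1 .
\]
Then $\|\cU-\cU^\infty\|\le CR^4e^{CR\cT}\kappa$ on $[0,\cT]$.
\end{lemma}

\begin{proof}
Let $\cU_L$ be the part of $\cU$ with $|\bx|\le L$. Since $\chi=1$ for
$|\bx|\le2L$, \eqref{B} and Lemma \ref{lem-struct}(iii) give
\[
\partial_t\cU+\cB_*(\cU)-\nu\partial_{zz}\cU+\gamma\cU
=-\sum_{\phi\ne0}e^{iN\phi t}\cB_\phi(\cU_L,\cU_L)+O_{H^2}(R^2/L).
\]
Define the real field
\[
\cU^\sharp=\cU+\sum_{\phi\ne0}\frac{e^{iN\phi t}}{iN\phi}\cB_\phi(\cU_L,\cU_L).
\]
Then $\|\cU^\sharp-\cU\|_{H^4}\le CR^2\kappa$. Also
$\|\partial_t\cU\|_{H^3}\le CR^2$ by \eqref{app}. In $\partial_t\cU^\sharp$,
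the derivatives of the exponentials cancel the oscillating sum. Thus
\[
\partial_t\cU^\sharp+\cB_*(\cU^\sharp)-\nu\partial_{zz}\cU^\sharp
+\gamma\cU^\sharp=\mathcal R,\qquad\|\mathcal R\|_{H^2}\le CR^4\kappa .
\]
Let $G^\sharp=\Pi\cU^\sharp$. Split $\cU^\sharp-\cU^\infty=G'+W'$ into its
geostrophic and wave parts, and put $q'=q[G']$. By Lemma \ref{lem-struct},
\begin{align*}
(\partial_t+V_{G^\sharp}\cdot\nabla-\nu\partial_{zz}+\gamma)q'
&=-V_{G'}\cdot\nabla q+q[\mathcal R],\\
(\partial_t+\cC(G^\sharp)-\nu\partial_{zz}+\gamma)W'
&=-\cC(G')W+(1-\Pi)\mathcal R .
\end{align*}
The operators $V_{G^\sharp}\cdot\nabla$ and $\cC(G^\sharp)$ are
skew-symmetric, and $\|G'\|_{H^1}\le C\|q'\|$. So $y=\|q'\|+\|W'\|$ satisfies
$y'\le CRy+CR^4\kappa$ and $y(0)\le CR^2\kappa$. Gr\"onwall's inequality
concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm-long}}
We may assume that $\eta\le1/2$. By Proposition \ref{prop-limit},
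\[
R=\exp\exp\exp\big(C_A(1+\cT)\big)\ge
1+A+\sup_{[0,\cT]}\|\cU^\infty\|_{H^{s+1}} .
\]
For small $\delta$, let $[0,\cT_*]\subset[0,\cT]$ be the maximal interval on
which $\|\cU-\cU^\infty\|_{H^s}\le1$. There $\|U^\delta\|_{H^s}\le R$. If
$N\ge C_R$, Proposition \ref{prop-tame} with $\lambda=C_R$ gives
\begin{equation}\label{high}
\|U^\delta\|_{H^{s+1}}\le e^{C_R(1+\cT)}\quad\text{on }[0,\cT_*].
\end{equation}
Interpolating between \eqref{high} and Lemma \ref{lem-avg}, we obtain
\begin{equation}\label{close}
\|\cU-\cU^\infty\|_{H^s}\le\kappa^{1/(s+1)}e^{C_R(1+\cT)}
\quad\text{on }[0,\cT_*].
\end{equation}
Choose first $L$ and then $N_0$ so large that the right side is at most $\eta$
for $N\ge N_0$. By continuity $\cT_*=\cT$, for all small $\delta$.

Now fix $N$. By \eqref{high} and \eqref{app}, the family $U^\delta$ is bounded
in $H^{s+1}$ and uniformly Lipschitz in time with values in $H^{s-1}$. A
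subsequence converges in $C([0,\cT];H^s)$ to a solution of \eqref{eq}, which
satisfies \eqref{conv} and \eqref{high}. It is unique by Proposition
\ref{prop-uniq}. The solutions with $\|U_0\|_{H^{s+4}}\le A$ form a relatively
compact subset of $C([0,\cT];H^s)$, so uniqueness implies continuous
dependence.

If $d(L)\ge cL^{-25}$, take $L=N^{1/32}$. Then $\kappa\le CN^{-1/32}$. For
$\cT=c\log\log\log\log N$ with $c$ small, $e^{C_R(1+\cT)}=N^{o(1)}$. Hence
$N\ge C_R$ for large $N$, and the right side of \eqref{close} is at most
$N^{-c}$ once $c$ is decreased. With Lemma \ref{lem-dio}, this proves the last
assertion. \qed

\section{Global existence with weak damping}\label{sec-global}

\begin{theorem}\label{thm-global}
Let $\omega$ be non-resonant, and let $\gamma,A,\eta>0$. There are $N_0$ and
$A'$ such that the following holds for $N\ge N_0$, $\Omega=\omega N$ and
$\nu\in[0,1]$. For every $U_0\in H$ with $\|U_0\|_{H^{s+4}}\le A$, the problem
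\eqref{PE}--\eqref{BC} has a unique global solution
$U\in C([0,\infty);H\cap H^s)$. For all $t\ge0$,
\[
\|U(t)\|_{H^{s-3}}\le A'e^{-\gamma t/2},\qquad
\big\|U(t)-G(t)-e^{-tN\cL}W(t)\big\|_{H^{s-3}}\le\eta .
\]
\end{theorem}

\begin{proof}
Let $C_1\ge1$ bound the constants of Proposition \ref{prop-tame} for the index
$s-4$ and $R\le1$. Put
\[
R_0=\min\{1,\eta,\gamma/(2C_1)\},\qquad\eta_0=R_0/(4C_1).
\]
Since $t_\gamma\le1/\gamma$, Proposition \ref{prop-limit} provides $\cT$,
independent of $\nu$ and $U_0$, such that $\|\cU^\infty(t)\|_{H^s}\le\eta_0$
for $t\ge\cT$. Apply the proof of Theorem \ref{thm-long} with this $\cT$ and
with accuracy $\eta_0$. For large $N$ and small $\delta$, it gives
$\|U^\delta\|_{H^s}\le R$ on $[0,\cT]$ and $\|U^\delta(\cT)\|_{H^s}\le2\eta_0$.

Increase $N_0$ so that $N_0\ge C_1(\gamma/2+2/\gamma)$. As long as
$\|U^\delta\|_{H^r}\le R_0$ on $[\cT,t]$, Proposition \ref{prop-tame} applies
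there with index $s-4$ and $\lambda=\gamma/2$. It gives
\[
\|U^\delta(t)\|_{H^{s-3}}\le2C_1\eta_0\,e^{-\gamma(t-\cT)/2}
=\tfrac12R_0\,e^{-\gamma(t-\cT)/2}.
\]
Since $s-3\ge r$, this bound holds for all $t\ge\cT$ by continuity.

In particular $\|U^\delta\|_{H^r}\le R$ on $[0,\infty)$. The conditions on $N$
in Propositions \ref{prop-tame} and \ref{prop-uniq} do not involve the length
of the time interval. The former, with index $s$, therefore bounds $U^\delta$
in $H^{s+1}$ on every bounded interval. Letting $\delta\to0$ as before gives a
global solution with the stated decay, and the latter gives uniqueness. The
approximation error is at most $\eta_0$ for $t\le\cT$, and at most
$R_0/2+\eta_0\le\eta$ for $t\ge\cT$.
\end{proof}

\begin{remark}
For given $A,\cT,\eta,\gamma$, both proofs use $d(L)>0$ for only one value of
$L$. All constants other than $d(L)$ are uniform for $\omega$ in a compact set
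$I\subset\R\setminus\{0\}$. By Lemma \ref{lem-dio} and its proof, only
finitely many ratios in $I$ need to be excluded, and $N_0$ is uniform outside
any neighbourhood of them.
\end{remark}

\appendix
\section{Commutator estimates}

We use the notation of Section \ref{sec-apriori} and the following standard
facts about the classes $S^j=S^j_{1,0}$ \cite[Section 18.1]{Hor}. Each bound
involves only finitely many derivatives of the symbols.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Operators of order zero on $\T^3$ are bounded on $L^2$. Orders
add under composition, and a commutator of scalar operators gains one order.
If an operator of fixed order is placed between cutoffs to frequencies
$O(\varrho)$ whose supports are $c\varrho$ apart, the result has norm
$O(\varrho^{-4})$.
\item\label{F2} Let $\mu\in S^{-j}(\R)$ have inverse Fourier transform
$\check\mu$. Let $\Theta(\tau,\tau')$ take values in the operators on a
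Hilbert space $E$, with sufficiently many derivatives bounded by $1$. Then the
operator with kernel $\Theta(\tau,\tau')\check\mu(\tau-\tau')$ maps
$H^\rho(\R;E)$ to $H^{\rho+j}(\R;E)$, with a bound independent of $E$.
\end{enumerate}

\begin{lemma}\label{lem-calc}
Let $|\rho|\le3$, and let $f$ take values in $E_k$.
\begin{enumerate}[label=(\roman*)]
\item In the norm $\n\cdot\rho$, the operators $k^{-1}\nabla_3$, $k|D|^{-1}$,
$Q$ and $n^{-1}\partial_zQ$ have norm $\lesssim1$. If $c$ is a first or second
derivative of $\ul U$ or $\ul w$, then $\chi_kc\chi_k$, $[Y,\chi_kc\chi_k]$,
$k^{-1}[\nabla_3,\sA]$ and $k^{-1}\sA_{zz}$ have norm $\lesssim M$.
\item If $\mu$ is a fixed bounded function with $\mu'\in S^{-j}$,
$0\le j\le4$, then
\[
\n{[\nabla_3,\mu[Y]]f}{\rho+j}\lesssim M\e n\n f\rho,\qquad
\n{[\bb,\mu[Y]]f}{\rho+j}\lesssim M\e\Lambda^{-1}\n f\rho .
\]
\item $\n{[\partial_z,\sa]f}{1/2}\lesssim
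\e n\Lambda^{-1}\big(\n{Yf}{-5/2}+\n f{-5/2}\big)$.
\item $\n{[\partial_z,[\partial_z,\sa]]f}{1/2}\lesssim
\e n\n f{-3/2}+\e^2n^2\n f{-5/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathsf U(t)$ be the unitary solution of
$\partial_t\mathsf U+\sA\mathsf U=0$, $\mathsf U(0)=1$, on $E_k$. Conjugate by
$\mathsf U$ and put $\tau=N\Lambda t$. Then $Y/\Lambda$ becomes
$\partial_\tau$ and $\mu[Y]$ becomes $\mu(D_\tau)$. The norms $\n\cdot\rho$
become those of $H^\rho(\R;E_k)$, up to a common factor. An operator $\sT(t)$
becomes a matrix function $\widetilde\sT(\tau)$, whose $j$-th derivative is
the conjugate of $\Lambda^{-j}\operatorname{ad}_Y^j\sT$. Here
\[
\operatorname{ad}_Y\sT=[Y,\sT]=\e\partial_t\sT+\e[\sA,\sT].
\]
Below, a bound on a matrix function includes as many derivatives as \ref{F2}
requires.

(i) Apart from $Q$ and $Q_1=n^{-1}\partial_zQ$, the listed operators are
restrictions to $E_k$ of operators of order zero, uniformly in $k$ and
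$\delta$, with seminorms $\lesssim1$ or $\lesssim M$ as stated. Since $\sA$ is
scalar of order one, \ref{F1} shows that $\operatorname{ad}_Y$ preserves this
property. So the corresponding matrix functions are bounded, and their
derivatives of positive order gain a factor $\Lambda^{-1}$.

Next we use \eqref{YQ} and $[Y,\partial_z]=-\e\sA_z$. They show that
$\Lambda^{-1}[Y,Q]$ and $\Lambda^{-1}[Y,Q_1]$ are sums of products of $Q$,
$Q_1$, $k^{-1}\sA_z$ and $k^{-1}\sA_{zz}$, with bounded coefficients. By
induction, $\widetilde Q$ and $\widetilde Q_1$ have bounded derivatives. Now
apply \ref{F2} with $\mu=1$.

(ii) The kernel of $[\widetilde\sT,\mu(D_\tau)]$ is
\[
\Theta(\tau,\tau')\,(\tau-\tau')\check\mu(\tau-\tau'),\qquad
\Theta(\tau,\tau')=\int_0^1\widetilde\sT'\big(\tau'+x(\tau-\tau')\big)\,dx ,
\]
and $\tau\check\mu(\tau)$ is the inverse transform of $i\mu'$. By the proof of
(i), $\Theta$ is $O(M\e k/\Lambda)=O(M\e n)$ for $\sT=\nabla_3$, and
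$O(M\e/\Lambda)$ for $\sT=\bb$. Apply \ref{F2}.

(iii) Since $a$ is even, $a'(y)=ya_1(y)$ with $a_1\in S^{-3}$. Take
$\sT=\partial_z$ in (ii) and integrate by parts in $\tau'$. The commutator
applied to $f$ becomes
\[
\int\check a_1(\tau-\tau')\big(\Theta\,\partial_{\tau'}f
+(\partial_{\tau'}\Theta)f\big)\,d\tau' .
\]
Here $\Theta=O(\e n)$ and $\partial_{\tau'}\Theta=O(\e n/\Lambda)$, and
$\partial_{\tau'}f$ corresponds to $Yf/\Lambda$. Apply \ref{F2}.

(iv) Let $Z(\tau)$ be the conjugate of $\partial_z$. Then $Z'$ and $[Z,Z']$
are the conjugates of $-\e\sA_z/\Lambda$ and $-\e\sA_{zz}/\Lambda$, so both
are $O(\e n)$. The kernel of the double commutator is $\check a(\tau-\tau')$
times
\begin{align*}
&Z(\tau)^2-2Z(\tau)Z(\tau')+Z(\tau')^2\\
&\quad=\big(Z(\tau)-Z(\tau')\big)^2
+\int_{\tau'}^\tau\big([Z(x),Z'(x)]-[Z(x)-Z(\tau'),Z'(x)]\big)\,dx .
\end{align*}
This equals $(\tau-\tau')\Theta_1+(\tau-\tau')^2\Theta_2$ with
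$\Theta_1=O(\e n)$ and $\Theta_2=O(\e^2n^2)$. Since $a'\in S^{-2}$ and
$a''\in S^{-3}$, \ref{F2} concludes the proof.
\end{proof}

\begin{lemma}\label{lem-sum}
Let $\sT^k=P_k\chi\sT$, where $\sT$ has size $M$. Alternatively, let
$\sT^k=\chi_k[P_k,c]\,h(D)\chi$, where $c$ is a component of $\ul\uu$ or
$\partial_z\ul U$, and $h(D)$ is $|D|$ or a first derivative. Then, for $f$ of
zero spatial mean,
\[
\sum_k\n{\sT^kf}{k,-1/2}^2\lesssim M^2\|f\|_*^2 .
\]
\end{lemma}

\begin{proof}
Let $\widehat P_l$ be a smooth cutoff equal to $1$ on the support of $P_l$ and
supported in $l/4\le|\bx|\le4l$. Put $\sT^{kl}=\sT^k\widehat P_l$, so that
$\sT^kf=\sum_l\sT^{kl}P_lf$. We claim that
\begin{equation}\label{kl}
\|\sT^{kl}\|+\|Y_k\sT^{kl}-\sT^{kl}Y_l\|\lesssim Mc_{kl},
\end{equation}
where $c_{kl}=1$ if $1/8\le k/l\le8$, and $c_{kl}=\max\{k,l\}^{-3}$ otherwise.

In the second case, the supports of $P_k$ and $\widehat P_l$ are at least
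$\max\{k,l\}/8$ apart. By \ref{F1}, $\sT^{kl}$ and $\e\partial_t\sT^{kl}$ have
norm $\lesssim M\max\{k,l\}^{-4}$. Since $\|\sA_k\|\lesssim k$, \eqref{kl}
follows.

In the first case, $\sT^k$ and $\sT^{kl}$ have order zero uniformly, and
\[
Y_k\sT^{kl}-\sT^{kl}Y_l=[Y_k,\sT^{kl}]+\e\sT^k\widehat P_l(\sA_k-\sA_l).
\]
The symbols of $\chi_k$, $\chi_l$ and $\chi$ agree on the support of
$\widehat P_l$. Hence
\[
\widehat P_l(\sA_k-\sA_l)
=\chi[\widehat P_l,\ul\uu]\cdot\nabla_3(\chi_k-\chi_l),
\]
which has order zero. So \ref{F1} gives \eqref{kl} again.

By \eqref{kl},
\[
\n{(\sT^{kl})^*g}{l,\rho}\lesssim
Mc_{kl}(1+\Lambda_k/\Lambda_l)\n g{k,\rho}
\]
for $\rho=0$ and $\rho=1$, and by interpolation for $\rho=1/2$. By duality,
$\sT^{kl}$ obeys the same bound from $\n\cdot{l,-1/2}$ to $\n\cdot{k,-1/2}$.
Finally, $\Lambda_k=\max\{1,(\nu k^2/K)^{1/3}\}$, so
$\Lambda_k/\Lambda_l\le\max\{1,k/l\}$. Schur's test completes the proof.
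\end{proof}

\end{document}
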